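\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[Harmonic maps that are not Lipschitz]{Failure of Lipschitz regularity for harmonic maps into Banach and injective metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\in(1,\infty)$ we construct a map $u$ from the unit ball of $\R^4$ to $\ell^\infty$ that has Lipschitz boundary values, minimizes the upper gradient energy $\int|du|^p$, and satisfies
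\[
|du|(x)\to\infty\qquad\text{as }x\to0.
\]
No minimizer with these boundary values is Lipschitz near the origin. The map remains a minimizer in every complete metric space containing its image, so the target can also be taken compact and injective. It follows that there is no interior Lipschitz estimate that is uniform over finite dimensional uniformly convex targets. The main ingredient is a function with a positive logarithmic pole whose X-ray transform is convex for a set of directions meeting every hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Non-positive curvature of the target makes harmonic maps regular. This principle goes back to Eells-Sampson \cite{ES}, and Gromov-Schoen \cite{GS} and Korevaar-Schoen \cite{KS} showed that it needs no smoothness of the target: a harmonic map from a Euclidean ball to a ${\sf CAT}(0)$ space is locally Lipschitz, with a bound that does not depend on the target.

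The Dirichlet problem makes sense for many other targets. A Sobolev map $u:B\to Y$ with values in a metric space has a minimal upper gradient $|du|$, which for smooth maps is the operator norm of the differential, and one can minimize
\begin{equation}\label{eq:energy}
E_p(u):=\int_B|du|^p\,dx,\qquad 1<p<\infty,
\end{equation}
with given boundary values \cite{Re,Oh,HKST}. Guo-Wenger \cite{GW}, extending work of Lytchak-Wenger \cite{LW}, proved that minimizers exist for a class of targets that includes all dual Banach spaces and all injective metric spaces. On planar domains they are locally H\"older continuous whenever the target has a quadratic isoperimetric inequality \cite{LW}, see also \cite{MVW}.

An isoperimetric inequality cannot give more than this: the conformal parametrization of a cone of angle less than $2\pi$ minimizes $E_2$ and is not Lipschitz. That example rests on positive curvature, and it stops being a minimizer once the cone is embedded in $\ell^\infty$. Banach and injective spaces are non-positively curved in a weak sense, since they carry conical geodesic bicombings \cite{La}. This raises the question:
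\begin{quote}
\emph{Are minimizers of \eqref{eq:energy} from a Euclidean domain to a Banach space, or to an injective metric space, locally Lipschitz?}
\end{quote}
We know of no answer in the literature. The singular minimizers of \v Sver\'ak-Yan \cite{SY} and Mooney-Savin \cite{MS} do not provide one, because there the convex integrand is built around the map, while here it must be a power of an operator norm over a Euclidean domain. We show that the answer is negative. Throughout, $B$ is the open unit ball of $\R^4$.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. There are a distance $d_g$ on $\bar B$, inducing the usual topology, and a function $g\in C^\infty(\bar B\setminus\{0\})$ with $g(x)\to\infty$ as $x\to0$, with the following property. If $Y$ is a complete metric space and $u:(\bar B,d_g)\to Y$ is an isometric embedding, then, as a map on the Euclidean ball:
\begin{itemize}
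\item[i)] $u$ is locally Lipschitz on $\bar B\setminus\{0\}$ and $\alpha$-H\"older on $\bar B$ for every $\alpha<1$;
\item[ii)] $u$ minimizes $E_p$ among the maps in $W^{1,p}(B;Y)$ with the same trace;
\item[iii)] every minimizer $v$ with this trace has $|dv|=g$ a.e., and so is not Lipschitz on any neighbourhood of $0$.
\end{itemize}
\end{theorem}

We add a few remarks on the statement.
\begin{itemize}
\item[-] One can take for $Y$ the spaces $\ell^\infty$ and $C([0,1])$, or the injective hull of $(\bar B,d_g)$, which is compact \cite{La}.
\item[-] Adding dummy variables gives examples in every dimension $d\ge4$.
\item[-] The construction gives $1\le g\le|x|^{-\alpha}$ with $\alpha>0$ as small as we wish. Thus being close to an isometric copy of the Euclidean ball does not restore regularity.
\item[-] The phenomenon is already visible for smooth, uniformly convex, finite dimensional targets:
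\end{itemize}

\begin{corollary}\label{cor:finite}
For every $p\in(1,\infty)$ there are minimizers $v^N:B\to(\R^N,\|\cdot\|_{\ell^{2N}})$ of $E_p$, with $2$-Lipschitz boundary values and uniformly bounded energy, whose Lipschitz constants on $B_{1/2}$ tend to $\infty$ with $N$.
\end{corollary}

The distance $d_g$ is that of a conformal metric $g\,|dx|$. By a duality argument, $u$ is a minimizer as soon as there is a measure on \emph{minimizing} $g$-geodesics whose length density is $g^{p-1}$. This is a form of Beurling's criterion for extremal metrics \cite{Ah}, and of the optimality condition of Carlier-Jimenez-Santambrogio \cite{CJS}. The difficulty is that a peak of $g$ acts as a converging lens, so geodesics passing near it tend not to minimize. We overcome this with three tools:
\begin{itemize}
\item[-] an anisotropic pole that does not focus rays from a suitable set of directions,
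\item[-] a slowly varying metric modelled on this pole, with many minimizing geodesics,
\item[-] a way of prescribing exactly the density of such geodesics, at all scales at once.
\end{itemize}

To first order, the length of the line $b+\R\omega$ for the metric $e^{\eps\psi}|dx|$ is governed by the X-ray transform of $\psi$, and rays of direction $\omega$ do not focus if this transform is convex in $b$. We need this for some $\psi=-\log|x|+h(x/|x|)$. It cannot hold for all $\omega$. However, to prescribe densities it is enough to use a set of directions that meets every hyperplane, which is Orlov's condition in tomography \cite{NW}. In $\R^3$ even this is impossible, because convexity then fixes the sign of the Fourier transform of $\psi$. In $\R^4$ it does not, for the same reason that symmetric convex bodies in $\R^3$ need not be zonoids \cite{Sc}. A similar Fourier sign test decides the Busemann-Petty problem \cite{GKS}. We show that a neighbourhood of the twisted cubic works. The proof compares random cubics with one and with three real roots, and ends with the inequality $\pi^2<12$.

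We then superpose rescaled copies of $\psi$, so that the pole has strength $\eps_k$ at scale $2^{-k}$. A fast decay of $\eps_k$ creates enough strict convexity to absorb the second order errors, while $\sum\eps_k=\infty$ makes $g$ unbounded. The same divergence means that geodesics turn by a large angle as they cross the scales. Their direction follows the gradient flow of $h$, and we design $h$ so that this flow traps the good directions.

We stress that our result concerns the energy \eqref{eq:energy}. The construction says nothing about the Korevaar-Schoen energy, about ${\sf CAT}(0)$ targets, or about domains of dimension at most three.

\section{Preliminaries}

We write $S$ for the unit sphere of $\R^4$, $\hat x:=x/|x|$ and $\la x\ra:=(1+|x|^2)^{1/2}$. Hyperplanes pass through the origin. When $\omega\in S$ is given, $x^\perp:=x-(x\cdot\omega)\omega$.

\subsection{Sobolev maps and a minimality criterion}

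A measurable, essentially separably valued map $v:B\to Y$ is in $W^{1,p}(B;Y)$ if $d_Y(v,y)\in W^{1,p}(B)$ for all $y\in Y$ and there is $G\in L^p(B)$ with $|\nabla d_Y(v,y)|\le G$ a.e., for every $y$. The least such $G$ is $|dv|$. About traces we only use that if $u,v$ have the same trace, then $d_Y(v,y)-d_Y(u,y)\in W^{1,p}_0(B)$ for all $y$. See \cite{Re,KS,GW}.

Let $g\in C^\infty(\R^4\setminus\{0\})$ satisfy
\begin{equation}\label{eq:g}
g\ge1,\qquad g=1\text{ outside }B,\qquad g\le C_\alpha|x|^{-\alpha}\text{ on $B$ for every }\alpha>0.
\end{equation}
Let $d_g$ be the length distance of $g|dx|$ on $\R^4$. Fix a dense sequence $(z_j)_{j\geq1}\subset\partial B$ and put $u_j:=d_g(\cdot,z_j)$. These are continuous Sobolev functions with $|\nabla u_j|\le g$.

\begin{lemma}\label{le:calib}
Let $\mu$ be a measure on curves in $\bar B\setminus\{0\}$ that have endpoints on $\partial B$ and are $d_g$-minimizing. Assume that
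\begin{equation}\label{eq:density}
\int\!\!\int_\gamma F\,ds\,d\mu(\gamma)=\int_BF\,g^{p-1}\,dx\qquad\text{for every Borel }F\ge0.
\end{equation}
If $v_j\in u_j+W^{1,p}_0(B)$ and $|\nabla v_j|\le G$ for all $j$, then $\int_BG^p\ge\int_Bg^p$, with equality only if $G=g$ a.e.
\end{lemma}

\begin{proof}
We argue as in Fuglede's lemma \cite{Fu}. Fix $j$ and take smooth $f_n$ with $f_n\to v_j$ in $W^{1,p}(B)$ and $f_n\to u_j$ uniformly on $\partial B$. By \eqref{eq:density} and H\"older's inequality, $\int_\gamma(|\nabla f_n|-G)^+ds\to0$ in $L^1(\mu)$. Hence $|u_j(x)-u_j(y)|\le\int_\gamma G\,ds$ for $\mu$-a.e.\ $\gamma$, where $x,y$ are the endpoints of $\gamma$. The supremum over $j$ gives $\int_\gamma g\,ds=d_g(x,y)\le\int_\gamma G\,ds$. Integrating in $\mu$ we get $\int g^p\le\int Gg^{p-1}$, and we conclude by H\"older's inequality and its equality case.
\end{proof}

\subsection{Geodesics of conformal metrics}

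Unless otherwise stated, geodesics of $e^f|dx|$ are parametrized by Euclidean arclength. They solve
\begin{equation}\label{eq:geo}
\gamma''=\nabla f-(\nabla f\cdot\gamma')\gamma'.
\end{equation}
If $|x||\nabla f|\le\frac12$, then $(|\gamma|^2)''\ge1$. Hence a complete geodesic has a unique point $b$ closest to the origin. We call it \emph{centred} if $\gamma(0)=b$. In this case
\begin{equation}\label{eq:escape}
b\cdot\gamma'(0)=0,\qquad |b|^2+s^2/2\le|\gamma(s)|^2\le(|b|+|s|)^2.
\end{equation}
The second variation of length along a normal field $z$ vanishing at the endpoints is
\begin{equation}\label{eq:index}
I(z)=\int e^f\big(|Dz|^2+D^2f[z,z]-(\nabla f\cdot z)^2\big)\,ds,
\end{equation}
where $Dz$ is the component of $z'$ orthogonal to $\gamma'$.

\section{A logarithmic pole with convex X-ray transform}

For $\omega\in S$ and $b\in\omega^\perp$ we consider the quadratic form on $\omega^\perp$ given by
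\[
H_\omega f(b):=\int_\R D^2f(b+s\omega)\,ds.
\]
Our directions will be close to the curve
\[
\omega(t):=\tfrac1{\sqrt2}(\cos t,\sin t,\cos3t,\sin3t),\qquad \omega(t+\pi)=-\omega(t).
\]
The functions $f_\xi(t):=\xi\cdot\omega(t)$ are exactly the cubic forms in $(\cos t,\sin t)$. In particular, for $\xi\neq0$ they have at most three zeros modulo $\pi$.

\subsection{The homogeneous model}

The projection of $\{(t,\xi)\in[0,\pi)\times S:f_\xi(t)=0\}$ to $S$ has Jacobian $|f_\xi'(t)|$ with respect to $dt\,d\cH^2$. The area formula thus gives, for $\Phi\geq0$,
\begin{equation}\label{eq:kac}
\int_S\sum_{f_\xi(t)=0}\Phi(t,\xi)\,d\cH^3(\xi)=\int_0^\pi\!\!\int_{S\cap\omega(t)^\perp}\Phi(t,\xi)\,|f'_\xi(t)|\,d\cH^2(\xi)\,dt.
\end{equation}

\begin{lemma}\label{le:roots}
There are Borel probability densities $m_1,m_3$ on $S$ such that, for every $t$ and every great circle $L\subset\omega(t)^\perp$,
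\[
\int_Lf_\xi'(t)^2\,m_1\,d\cH^1\le\frac{\pi^2}{12}\int_Lf_\xi'(t)^2\,m_3\,d\cH^1.
\]
\end{lemma}

\begin{proof}
For $c=(c_0,c')$, $c'=(c_1,c_2)$, put $q_c(t):=c_0-c_1\cos2t-c_2\sin2t$. Consider the random form $\sin(t-t_1)q_c(t)$, with $t_1$ uniform and $c$ independent of $t_1$, in two cases:
\begin{itemize}
\item[(1)] $c_0=1$ and $c'$ is the planar projection of a uniform point of the $2$-sphere;
\item[(3)] $c=(\cos\beta,\cos\alpha,\sin\alpha)$ with $\alpha,\beta$ independent and uniform.
\end{itemize}
In case (1) there is one zero. In case (3) the form is $2\prod_{i=1}^3\sin(t-t_i)$ with independent uniform $t_i$, as one sees from $\alpha=t_2+t_3$ and $\beta=t_2-t_3$. Normalize the form, give it a random sign, and let $m_i$ be the density of the resulting point of $S$. It is continuous on the open set of forms with non-zero discriminant, and we set it equal to $0$ elsewhere. Translations in $t$ act orthogonally and preserve both laws, so we may assume $t=0$.

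By \eqref{eq:kac}, the measure $|f'_\xi(0)|m_i\cH^2$ on $S\cap\omega(0)^\perp$ is $i/\pi$ times the conditional law given $t_1=0$. On $\omega(0)^\perp$ we use $c$ as linear coordinates, so that $f'_\xi(0)=c_0-c_1$. Write $L=\{\ell=0\}$ with $\ell$ linear. Since $\delta(\ell(c))|c_0-c_1|$ is $0$-homogeneous,
\[
\int_Lf_\xi'(0)^2m_i\,d\cH^1=|\ell|\,\frac i\pi\,J_i,\qquad J_i:=\mathbb E_i\big[\delta(\ell(c))\,|c_0-c_1|\big].
\]
If $L$ misses $\{|c'|<|c_0|\}$, then $m_1=0$ on $L$ and we are done. Otherwise we can take $\ell=n\cdot c'-kc_0$ with $|n|=1$ and $|k|<1$. Let $n'$ be a unit vector orthogonal to $n$. On $\{\ell=0\}$ we have
\[
c_0-c_1=(1-kn_1)c_0-n_1'\,(n'\cdot c').
\]
Both laws are invariant under a change of sign of $n'\cdot c'$. Averaging over this sign gives
\[
J_i\ge(1-kn_1)\,\mathbb E_i\big[\delta(\ell(c))|c_0|\big],
\]
with equality for $i=1$, because then $c_0-c_1>0$. For $i=1$ the variable $n\cdot c'$ is uniform on $[-1,1]$, so the last expectation is $\frac12$. For $i=3$ it is independent of $c_0$ and has density at least $\frac1\pi$ on $(-1,1)$, so the expectation is at least $\frac1\pi\mathbb E|\cos\beta|=\frac2{\pi^2}$. Hence $J_1\le\frac{\pi^2}{12}\cdot3J_3$.
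\end{proof}

\begin{proposition}\label{prop:hom}
There are an open neighbourhood $U\subset S$ of $\omega(\R)$ and an even $h_0\in C^\infty(S)$ such that $\psi_0(x):=-3\log|x|+h_0(\hat x)$ satisfies $H_\omega\psi_0(b)\ge0$ for all $\omega\in U$ and $b\in\omega^\perp\setminus\{0\}$.
\end{proposition}

\begin{proof}
Consider the compact set of triples $(t,L,z)$, where $t\in[0,\pi]$, $L\subset\omega(t)^\perp$ is a great circle and $z\in L$. Put $\lambda_{L,z}:=(\xi\cdot z)^2\cH^1|_L$.

\step{Step 1: $\cH^3|_S$ is not a superposition of these measures.} Suppose that $\cH^3|_S=\int\lambda_{L,z}\,d\nu$ for a finite measure $\nu\ge0$. Let $E_r$ be the set of $\xi\in S$ for which $f_\xi$ has a zero with $|f'_\xi|\le r$. By \eqref{eq:kac}, $\cH^3(E_r)\le Cr^2$. For each triple choose, in a Borel way, $\xi_0\in L$ with $f'_{\xi_0}(t)=0$, taking $\xi_0=z$ if $L\subset\omega'(t)^\perp$. The points of $L$ within distance $r/3$ of $\xi_0$ lie in $E_r$, so
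\[
\liminf_{r\downarrow0}r^{-1}\lambda_{L,z}(E_r)\ge\tfrac23(\xi_0\cdot z)^2.
\]
By Fatou's lemma $\xi_0\cdot z=0$ for $\nu$-a.e.\ triple. For these triples $(\xi\cdot z)^2$ is a constant multiple of $f'_\xi(t)^2$ on $L$. Integrating Lemma \ref{le:roots} in $\nu$ we get $1\le\pi^2/12$, which is false.

\step{Step 2: separation.} All the $\lambda_{L,z}$ have mass $\pi$, so their superpositions form a weakly$^*$ closed convex cone. By Hahn-Banach there is $A\in C(S)$ with $\int A\,d\cH^3>0\ge\int A\,d\lambda_{L,z}$ for all triples. We symmetrize $A$, subtract a small constant, approximate and normalize. We may then assume that $A$ is even and smooth, that $\int A\,d\cH^3=3$, and that all the other inequalities are strict. By compactness they persist for all great circles $L\subset\omega^\perp$ with $\omega$ in a neighbourhood $U$ of the curve.

Put $\tilde A(\xi):=A(\hat\xi)\chi_0(|\xi|)$, where $0\le\chi_0\in C_c^\infty(0,\infty)$ and $\int\chi_0r^3dr=1$, and define
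\[
\psi_0(x):=-\int_{\R^4}\log|\xi\cdot x|\,\tilde A(\xi)\,d\xi.
\]
This has the required form, and $h_0$ is smooth because rotations can be moved onto $\tilde A$. As distributions, $(\log|t|)''=\int_0^\infty r\cos(rt)\,dr$. Hence
\[
D^2\psi_0(x)[z,z]=-\int_0^\infty r\int\cos(r\,\xi\cdot x)(\xi\cdot z)^2\tilde A(\xi)\,d\xi\,dr.
\]
The inner integral is a Schwartz function of $rx$. We can therefore integrate along $x=b+s\omega$ and use Fourier inversion, first in $s$ and then in $r$, to get
\[
H_\omega\psi_0(b)[z,z]=-\frac{2\pi^2}{|b|}\int_{\omega^\perp\cap b^\perp}(\xi\cdot z)^2\tilde A\,d\cH^2.
\]
Here $z$ may be replaced by its projection on the plane $\omega^\perp\cap b^\perp$. So the right hand side is non-negative for $\omega\in U$.
\end{proof}

\subsection{Smoothing and trapping}

\begin{proposition}\label{prop:psi}
There are $\psi\in C^\infty(\R^4)$, an even $h\in C^\infty(S)$, a compact set $\cT\subset S$ and a path $P$ in the interior of $\cT$ joining two antipodal points, such that:
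\begin{itemize}
\item[i)] $|\partial^\alpha(\psi(x)+\log|x|-h(\hat x))|\le C_\alpha|x|^{-1-|\alpha|}$ for $|x|\ge1$ and all $\alpha$;
\item[ii)] $H_\omega\psi(b)\ge\la b\ra^{-3}\,{\rm Id}$ for all $\omega\in\cT$ and $b\in\omega^\perp$;
\item[iii)] the flow $(\Theta_\tau)$ of $-\nabla h$ on $S$ satisfies $\Theta_\tau(\cT)\subset\cT$ for $\tau\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P$ be the spherical polygon with vertices $v_i:=\omega(\pi i/n)$, $0\le i\le n$, where $n\ge4$ is so large that $P\subset U$. Let $\rho_i$ be the distance from the plane $\Pi_i:={\rm span}(v_{i-1},v_i)$. Given a mollifier $\varrho\ge0$ supported in $B_{1/2}$ and $w>0$, set
\begin{align*}
\psi&:=\psi_0*\varrho+\log\la x\ra+\frac1{2n}\sum_{i=1}^n\log\big(1+w^2|x|^2+\rho_i^2\big),\\
h&:=h_0+\frac1{2n}\sum_{i=1}^n\log(w^2+\rho_i^2).
\end{align*}
Then (i) holds. A direct computation gives
\[
H_\omega(\log\la\cdot\ra)(b)[z,z]=\pi\Big(\frac{|z|^2}{\la b\ra}-\frac{(z\cdot b)^2}{\la b\ra^3}\Big)\ge\frac{\pi|z|^2}{\la b\ra^3}.
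\]
The direction of the line is in the kernel of the integrated Hessian. So the integrated Hessian of $\log\la\cdot\ra$ is non-negative on all of $\R^4$, a property preserved by linear changes of variables. This covers the terms in the sum. Also $H_\omega(\psi_0*\varrho)\ge0$ for $\omega\in U$, by Fubini's theorem and since $D^2\psi_0\in L^1_{loc}$. Thus (ii) holds for any $\cT\subset U$.

Any four of $v_1,\dots,v_n$ are linearly independent. Hence cyclically consecutive planes $\Pi_i$ meet in the line through a vertex, and the other pairs meet only at $0$. Let $\cT$ be the union of the closed spherical balls of radius $r$ about the vertices and the closed $w$-neighbourhoods of the edges, where $w\ll r\ll1$. Then $\cT\subset U$.

Consider the boundary of a ball. For the two planes through its centre we have $\partial_r\rho_i=\rho_i\cot r$, and one of these two $\rho_i$ is at least $cr$. The other terms of $h$ have bounded gradient there. So $\partial_rh\ge c/r-C$, uniformly in $w\le r$, and we fix $r$ so that this is positive. Next consider a point at distance $w$ from the $i$-th edge and outside the balls. There $\rho_i=\sin w$, while $\rho_j\ge c(r)$ for $j\ne i$. So the outer normal derivative of $h$ is at least $c/w-C(r)$, which is positive for small $w$. At each point of $\partial\cT$ the field $-\nabla h$ therefore points strictly into one of the pieces of $\cT$, and (iii) follows.
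\end{proof}

From now on these objects are fixed. We write $P_r$ for the set of points of $S$ at Euclidean distance less than $r$ from $P$, and fix $a\in(0,\frac12)$ with $P_{5a}\subset\cT$. We put
\begin{equation}\label{eq:Omega}
\Omega_\tau:=\Theta_\tau(P_{a/2}),\qquad\tau\ge0.
\end{equation}
Since $h$ is even, $\Theta_\tau$ commutes with the antipodal map. So $\Omega_\tau$ is open, connected and contains two antipodal points. In particular it meets every hyperplane.

\section{A singular conformal metric and its geodesics}

\subsection{Definition of the metric}

The construction depends on a constant $\Lambda\ge1$, fixed in Lemma \ref{le:conj}, and on a non-increasing function $\theta:[0,\infty)\to(0,\frac1{9\Lambda}]$, extended by $\theta(0)$ to negative arguments. We say that a statement holds \emph{for $\theta$ small} if it holds whenever $\theta$ lies below a suitable positive non-increasing function. No constant depends on $\theta$.

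Put $\eps_0:=\theta(1)$, $\tau_0:=0$ and
\[
\tau_{k+1}:=\tau_k+\eps_k\log2,\qquad\eps_{k+1}:=\eps_k-c_k,\qquad
c_k:=\begin{cases}\eps_k/8&\text{if }\eps_k>\theta(\tau_k+1),\\ \Lambda\eps_k^2&\text{otherwise.}\end{cases}
\]
For $k<0$ we set $\eps_k:=\eps_0$ and $\tau_k:=0$.

\begin{lemma}\label{le:seq}
For $k\geq0$ we have $\Lambda\eps_k^2\le c_k\le\eps_k/8$ and $\eps_k\le\theta(\tau_k)$. Also $\eps_k\downarrow0$ and $\tau_k\uparrow\infty$. If $\tau_k\le\tau_j-1$, then $j-k\ge1/\theta(\tau_j-2)$.
\end{lemma}

\begin{proof}
The bounds on $c_k$ are clear and force $\eps_k\downarrow0$. Let $j\le k$ be the last index with $\eps_j\le\theta(\tau_j+1)$. After it the decay is geometric, so $\tau_k\le\tau_j+9\eps_j\le\tau_j+1$ and $\eps_k\le\eps_j\le\theta(\tau_k)$. If $(\tau_k)$ were bounded, then eventually $\eps_{k+1}=\eps_k-\Lambda\eps_k^2$. This gives $\eps_k\sim1/(\Lambda k)$, a contradiction. For the last claim, the steps of $(\tau_i)$ that cover $[\tau_j-1,\tau_j]$ have length at most $\theta(\tau_j-2)$.
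\end{proof}

Let $\eps(r):=\eps_k$ for $2^{-k-1}<r\le2^{-k}$. Since $8/7<2^{1/5}$,
\begin{equation}\label{eq:slow}
\eps(r)\le\eps(r')\le2\eps(r)(r'/r)^{1/5}\qquad\text{for }r\le r'.
\end{equation}
Fix a smooth cut-off $0\le\chi\le1$ supported in $B$ and equal to $1$ on $B_{1/2}$. For $0\le N\le\infty$ define
\[
\varphi_N(x):=\chi(x)\sum_{k=0}^Nc_k\big(\psi(2^kx)+k\log2+C_0\big),\qquad\varphi:=\varphi_\infty,\qquad g:=e^\varphi.
\]
By Proposition \ref{prop:psi}(i) we can fix $C_0$ so that all the summands are non-negative on $B$. Thus $0\le\varphi_N\le\varphi$, and $\varphi_N\to\varphi$ smoothly away from $0$. Splitting the sum at $2^k\approx1/r$ and using \eqref{eq:slow}, we get
\begin{equation}\label{eq:der}
|\partial^\alpha\varphi_N(x)|\le C_\alpha\,\eps(r)\,r^{-|\alpha|},\qquad r:=|x|+2^{-N},\quad|\alpha|\ge1.
\end{equation}
In particular $g$ satisfies \eqref{eq:g}, and we may assume $|x||\nabla\varphi_N|\le\frac12$. Moreover $\sum kc_k=\sum_{k\ge1}\eps_k=\infty$, so
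\begin{equation}\label{eq:blow}
g(x)\to\infty\qquad\text{as }x\to0.
\end{equation}
Outside $B$ geodesics are straight, so they have an \emph{exit direction} $\gamma'(+\infty)$.

\subsection{The drift of directions}

\begin{lemma}\label{le:drift}
For $\theta$ small the following holds. Let $N\le\infty$ and let $\gamma$ be a centred geodesic of $e^{\varphi_N}|dx|$ with $|b|<1$ and $\lambda:=\max\{|b|,2^{-N}\}>0$. Then
\[
\big|\gamma'(+\infty)-\Theta_{-t(\lambda)}(\gamma'(0))\big|\le a,\qquad\text{where }t(s):=\int_s^1(\eps(r)-\eps_{N+1})\frac{dr}r
\]
and $\eps_\infty:=0$.
\end{lemma}

\begin{proof}
Let $\lambda\le s\le\frac14$ and $2^{-j-1}<s\le2^{-j}$. From $\gamma(s)-s\gamma'(s)=b-\int_0^sr\gamma''(r)\,dr$, together with \eqref{eq:escape} and \eqref{eq:der}, we obtain
\[
|\gamma(s)/s-\gamma'(s)|\le\lambda/s+C\eps_j.
\]
Let $|x|$ be comparable to $s$. By Proposition \ref{prop:psi}(i), the vector $2^k|x|(\nabla\psi)(2^kx)$ equals $-\hat x+\nabla h(\hat x)+O(2^{j-k})$ for $k\ge j$, and it is $O(2^{k-j})$ for $k<j$. Inserting this in \eqref{eq:geo} and using $\eps_j^2\le c_j$, we find
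\[
\big|\gamma''+t'(s)\nabla h(\gamma')\big|\le\frac Cs\Big(\eps_j\frac\lambda s+\sum_{k\geq0}c_k2^{-|k-j|}\Big).
\]
The derivative of $s\mapsto\Theta_{-t(s)}(\gamma'(s))$ is $D\Theta_{-t(s)}$ applied to the vector on the left, and $\|D\Theta_{-t(s)}\|\le Ce^{C\tau_j}$. We integrate in $s$ and use $|\tau_j-\tau_k|\le\eps_0|j-k|$. The total variation on $[\lambda,\frac14]$ is then at most
\[
C\sup_je^{C\tau_j}\eps_j+C\sum_{k\geq0}e^{C\tau_k}c_k\le C\sum_{n\ge0}e^{Cn}\theta(n),
\]
because the $c_k$ with $\tau_k\ge n$ sum to at most $\theta(n)$. On $[0,\lambda]$ the direction changes by at most $C\eps(\lambda)$, which after applying $\Theta_{-t(\lambda)}$ obeys the same bound. For $s\ge\frac14$ both the remaining change of direction and $t(s)$ are $O(\eps_0)$. The sum of these errors is at most $a$ for $\theta$ small.
\end{proof}

\subsection{Minimizing geodesics}

Put $r_0:=2/a$.

\begin{lemma}\label{le:conj}
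There is $\Lambda$, depending only on $\psi$, such that for $\theta$ small the following holds. Let $N<\infty$ and let $\gamma$ be a centred geodesic of $e^{\varphi_N}|dx|$ with $|b|<1$ and $\omega:=\gamma'(0)\in\cT$. Then no arc of $\gamma$ of Euclidean length at most $10r_0$ contains conjugate points.
\end{lemma}

\begin{proof}
Let $\lambda:=\max\{|b|,2^{-N}\}\in(2^{-K-1},2^{-K}]$, so that $K\le N$, and put $\eps:=\eps_K$. Dilate by $1/\lambda$, keep the names $\gamma$ and $b$, and let $f$ be the rescaled potential, normalized by $f(b)=0$. By \eqref{eq:escape}, \eqref{eq:slow} and \eqref{eq:der}, within distance $c\la s\ra$ of $\gamma(s)$ or of $b+s\omega$ we have
\[
|\partial^\alpha f|\le C_\alpha\min\{\eps_0,\eps\la s\ra^{1/5}\}\la s\ra^{-|\alpha|},\qquad|\alpha|\geq1.
\]
Let $O(s):\omega^\perp\to\gamma'(s)^\perp$ be parallel transport for $D$. Integrating along $\gamma$ gives
\begin{gather*}
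|\gamma'-\omega|+|O-{\rm Id}|+|f\circ\gamma|\le C\eps\la s\ra^{1/5},\qquad|\gamma-b-s\omega|\le C\eps\la s\ra^{6/5},\\
e^{\pm f\circ\gamma}\le2\la s\ra^{1/20}.
\end{gather*}
Therefore the form $M:=e^fO^*(D^2f-\nabla f\otimes\nabla f)O$ on $\omega^\perp$ satisfies
\[
|M|\le C\min\{\eps\la s\ra^{-7/4},\,\eps_0e^f\la s\ra^{-2}\},\qquad|M-D^2f(b+s\omega)|\le C\eps^2\la s\ra^{-3/2}.
\]
For the last bound we use the estimate on $D^3f$ where $\eps\la s\ra^{1/5}$ is small, and the triangle inequality elsewhere.

By Proposition \ref{prop:psi}(ii), every summand of $\varphi_N$ without the cut-off contributes non-negatively to $H_\omega f(b)$, and the $K$-th contributes at least $c\,c_K$. Before rescaling, the cut-off changes the Hessian by $O(\eps_0|x|^{-2})$, and only on $\{|x|\ge\frac12\}$. Hence
\[
\int_\R M\,ds\ge(c\,c_K-C\eps^2-C\eps_0\lambda)\,{\rm Id}.
\]
Let $z=Oy\not\equiv0$ be a normal field vanishing outside the given arc. Put $E:=\int e^f|y'|^2$ and $y_0:=y(0)$. By Cauchy-Schwarz, $|y(s)-y_0|\le C\la s\ra^{21/40}\sqrt E$. Since $|s(f\circ\gamma)'|\le\frac12$, integration by parts gives Hardy's inequality $\int e^f|y-y_0|^2s^{-2}\le CE$. Writing $y=y_0+(y-y_0)$ in \eqref{eq:index}, we get
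\begin{align*}
I(z)&\ge E+\int M[y_0,y_0]\,ds-C\eps|y_0|\sqrt E-C\eps_0E\\
&\ge\tfrac12E+(c\Lambda\eps^2-C\eps^2-C\eps_0\lambda)|y_0|^2.
\end{align*}
If $\lambda\le\eps_0^2$, then \eqref{eq:slow} gives $\eps_0\lambda\le4\eps^2$, so $I(z)>0$ for $\Lambda$ large. If $\lambda>\eps_0^2$, then $|f\circ\gamma|\le C\eps_0\log(2/\lambda)\le\log2$. Thus $|y_0|^2\le20r_0E/\lambda$, and the last term is absorbed by $\frac12E$ for $\eps_0$ small. In both cases the index form is positive definite.
\end{proof}

\begin{proposition}\label{prop:min}
For $\theta$ small the following holds. If a complete geodesic $\gamma$ of $g|dx|$ avoids $0$ and has exit direction in $P_{2a}$, then $\gamma\cap\bar B$ is $d_g$-minimizing.
\end{proposition}

\begin{proof}
We may assume that $\gamma$ meets $B$. If a ray issuing from $\bar B$ passes through a point $x$ with $|x|=r_0$, its direction differs from $\hat x$ by at most $2/r_0=a$. Let $x$ be this point on the exit ray of $\gamma$, so that $\hat x\in P_{3a}$.

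Fix $N<\infty$. Take any geodesic of $e^{\varphi_N}|dx|$ that starts at $x$ and enters $B$, reverse it and centre it. Its exit direction is in $P_{4a}$. By Lemma \ref{le:drift} and Proposition \ref{prop:psi}(iii), its direction at $s=0$ lies in $\Theta_{t(\lambda)}(P_{5a})\subset\cT$, as $t(\lambda)\ge0$. So Lemma \ref{le:conj} applies to it. Geodesics from $x$ that do not enter $B$ stay in the flat region. Since $\varphi_N\ge0$, we conclude that $\exp_x$ has positive Jacobian on the closed ball $D\subset T_x\R^4$ of radius $10r_0$.

For $0\le t\le1$ we have $e^{t\varphi_N}\le|\cdot|^{-1/2}$ on $B$. By \eqref{eq:escape}, every geodesic of $e^{t\varphi_N}|dx|$ thus has length less than $6$ inside $B$, measured in that metric. So each of the corresponding exponential maps sends $\partial D$ outside $B_{2r_0}$. By homotopy to $t=0$, the map $\exp_x|_D$ has degree one over $B_{2r_0}$. Hence each point of $B_{2r_0}$ is joined to $x$ by exactly one geodesic of length less than $10r_0$, and by Hopf-Rinow this geodesic is minimizing.

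Let $y$ be the point where $\gamma$ enters $\bar B$, and let $l\le r_0+7$ be the $g$-length of $\gamma$ between $y$ and $x$. Follow for length $l$ the geodesic of $e^{\varphi_N}|dx|$ that leaves $x$ backwards along $\gamma$. Its endpoint $y_N$ tends to $y$, because $\gamma$ avoids $0$. For large $N$ it is minimizing, and $\varphi\ge\varphi_N$ gives $d_g(x,y_N)\ge l$. In the limit $d_g(x,y)\ge l$.
\end{proof}

\section{Prescribing the density of a family of geodesics}

For an open set $\Omega\subset S$ let $\cA(\Omega):=\{(y,\omega)\in\R^4\times\Omega:y\notin\R\omega\}$. Let $\gamma_{y,\omega}$ be the geodesic of $e^f|dx|$ with initial data $(y,\omega)$. Given a \emph{source} $\sigma(y,\omega)$, we define $N_f\sigma$ by
\begin{equation}\label{eq:N}
\int F\,N_f\sigma\,dx=\iiint F(\gamma_{y,\omega}(s))\,e^{(p-1)(f(y)-f(\gamma_{y,\omega}(s)))}\,\sigma(y,\omega)\,ds\,d\omega\,dy.
\end{equation}
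In particular $N_0\sigma(x)=\iint\sigma(x-s\omega,\omega)\,ds\,d\omega$. Our aim is to solve $N_\varphi\sigma=1$ with $\sigma\ge0$, using only the geodesics of Proposition \ref{prop:min}. At a single scale we rely on the pseudodifferential treatment of geodesic X-ray transforms, as in \cite{PU,FSU}.

With $\sigma^{[k]}(y,\omega):=2^k\sigma(2^ky,\omega)$ we have the scaling rule
\begin{equation}\label{eq:scal}
N_\varphi\sigma^{[k]}(x)=\big(N_{\varphi(2^{-k}\cdot)}\sigma\big)(2^kx).
\end{equation}
By \eqref{eq:slow} and \eqref{eq:der}, $\varphi(2^{-k}\cdot)\in\cF(\eps_k)$. Here $\cF(\eps)$ is the class of $f\in C^\infty(\R^4\setminus\{0\})$ that satisfy, with fixed constants $C_\alpha$,
\[
|\partial^\alpha f|\le C_\alpha\min\{\eps_0,\eps\la x\ra^{1/5}\}|x|^{-|\alpha|},\qquad|\alpha|\ge1.
\]
Let $\mathbb A:=\{\frac12<|x|<2\}$. For functions on $\R^4\setminus\{0\}$ put
\[
\|e\|_j:=\|e(2^{-j}\cdot)\|_{H^4(\mathbb A)},\qquad\|e\|_\cX:=\sum_{j\in\Z}2^{|j|/2}\|e\|_j.
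\]
The space $C_c^\infty(\R^4\setminus\{0\})$ is dense in the resulting Banach space $\cX$. We fix a radial $\zeta\in C^\infty_c(\mathbb A)$ with $\sum_j\zeta(2^jx)=1$ for $x\neq0$.

\subsection{Estimates at one scale}

\begin{lemma}\label{le:pert}
Let $\eps_0$ be small in terms of $\psi$ and $p$ only, and let $w\in C^\infty_c(\cA(S))$. There are $j_0$ and $C_w$ such that, for $\eps$ small, $f\in\cF(\eps)$ and $u=u(y)\in H^3(\R^4)$,
\begin{equation}\label{eq:tail}
\|N_f(uw)\|_j\le C_w2^j\|u\|_{H^3}\quad\text{for all }j,\qquad\|N_f(uw)\|_j=0\quad\text{for }j>j_0.
\end{equation}
The constants depend on $w$ only through its support and finitely many derivatives. As $\eps\to0$, the operator $u\mapsto N_f(uw)$ converges to $u\mapsto N_0(uw)$ in norm from $H^3$ to $\cX$, uniformly in $f\in\cF(\eps)$.
\end{lemma}

\begin{proof}
As $\eps\to0$, the geodesics with data near ${\rm supp}\,w$ converge smoothly, on bounded intervals, to lines that miss the origin. By \eqref{eq:escape} they stay away from $0$ for all times. This gives $j_0$. We treat the part $s>0$ of \eqref{eq:N}, the other being analogous.

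\step{Bounded distances.} On a bounded set of $x$ we may insert a cut-off in $s$. Write $\gamma_{y,\omega}(s)=y+s\Gamma$, where $\Gamma(y,s,\omega)\to\omega$ smoothly. Then $(s,\omega)\mapsto(s|\Gamma|,\hat\Gamma)$ converges smoothly to the identity. Changing variables, we see that our operator has kernel
\[
|x-y|^{-3}\,k_f\big(y,|x-y|,\tfrac{x-y}{|x-y|}\big),
\]
where $k_f\in C_c^\infty(\R^4\times[0,\infty)\times S)$ and $k_f\to k_0$ smoothly. By a dyadic decomposition in $x-y$, the Fourier transform of such a kernel in $x-y$ is a symbol of order $-1$, whose seminorms are controlled by derivatives of $k_f$. So the operators are bounded, and converge in norm, from $H^3$ to $H^4$ \cite[\S18.1]{Ho}. It remains to prove \eqref{eq:tail} for $\rho:=2^{-j}$ large, since this also makes the tails in $\cX$ uniformly small.

\step{Large distances.} By \eqref{eq:escape} there is $s_0\geq1$, depending on ${\rm supp}\,w$, with $\frac12\le|\gamma(s)|/s\le2$ for $s\ge s_0$. In the variables $t=\log s$, $V=\gamma'$ and $W=\gamma/s-\gamma'$, equation \eqref{eq:geo} reads
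\[
\dot V=\Xi(t,V,W),\qquad\dot W=-W-\Xi(t,V,W),
\]
where $\Xi$ and each of its derivatives are $O(\eps_0)$, with constants independent of $w$. By Gronwall's lemma and induction, the derivatives of $(V,W)$ in $(t,\omega)$ of order at most $10$ are bounded by $C_ws^{C\eps_0}$. For a first variation in $\omega$ we have
\[
\tfrac d{dt}|\delta W|\le-|\delta W|+C\eps_0(|\delta V|+|\delta W|),\qquad\big|\tfrac d{dt}\delta V\big|\le C\eps_0(|\delta V|+|\delta W|).
\]
So the condition $|\delta W|\le\frac14|\delta V|$ is preserved. It holds at $s_0$ for small $\eps$, since for $f=0$ we have $\delta W=0$ and $\delta V=\delta\omega$. It follows that $|\delta V|\ge\frac12s^{-C\eps_0}|\delta\omega|$.

Fix $y$ and consider $Z:(s/\rho,\omega)\mapsto\gamma_{y,\omega}(s)/\rho$ for $\frac18\le s/\rho\le8$. Its derivative in the first variable is $V$. Its variation in $\omega$ is $\frac s\rho(\delta V+\delta W)$, with $\delta V\perp V$. Hence $(DZ)^{-1}$ is bounded by $C_w\rho^{C\eps_0}$, and so are the derivatives of $Z$ and of the weight in \eqref{eq:N} up to order $10$.

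Push the weight, times $w$ and a cut-off in $s/\rho$, forward by $Z$. Integrating by parts seven times along the columns of $(DZ)^{-1}$, we see that the result has norm at most $C_w\rho^{C\eps_0}$ in $W^{7,1}(\R^4)\subset H^4(\R^4)$. The rescalings of $s$ and $x$ contribute a factor $\rho^{1-4}$. After integrating in $y$ we obtain
\[
\|N_f(uw)\|_j\le C_w\rho^{-3+C\eps_0}\|u\|_{L^2}.
\]
The constant $C$ does not depend on $w$, so we may require $C\eps_0\le2$.
\end{proof}

\subsection{An approximate inverse in the flat case}

Let $H$ be the space of $e\in H^4(\R^4)$ supported in $\bar{\mathbb A}$.

\begin{lemma}\label{le:inv}
Let $\Omega\subset S$ be open, connected and meet every hyperplane, and let $\eta>0$. There are finitely many $w_i\in C^\infty_c(\cA(\Omega))$ and bounded linear maps $Q_i:H\to H^3(\R^4)$ such that $Re:=\sum_i(Q_ie)w_i$ satisfies
\[
\|N_0Re-e\|_\cX\le\eta\|e\|_{H^4}\qquad\text{for all }e\in H.
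\]
\end{lemma}

\begin{proof}
\step{Step 1: $N_0(C^\infty_c(\cA(\Omega)))$ is dense in $\cX$.} Let $e\in C^\infty_c(\R^4\setminus\{0\})$. By compactness there is $0\le m\in C^\infty_c(\Omega)$ such that $\{m>0\}$ meets every hyperplane. Then $M(\xi):=2\pi\int m(\omega)\delta(\omega\cdot\xi)\,d\omega$ is smooth, positive and $(-1)$-homogeneous on $\R^4\setminus\{0\}$. Let $u$ be obtained from $e$ by the Fourier multiplier $1/M$, so that $|\partial^\alpha u|\le C_\alpha\la x\ra^{-5-|\alpha|}$. For $b\in\omega^\perp$ put $F(\omega,b):=m(\omega)\int u(b+s\omega)\,ds$. Then
\begin{equation}\label{eq:back}
\int F(\omega,x^\perp)\,d\omega=e(x).
\end{equation}

We now modify $F$ so that it vanishes at $b=0$. We have $\int F(\omega,0)\,d\omega=e(0)=0$ and $\Omega$ is connected. Hence $F(\cdot,0)={\rm div}_SX$ for a smooth tangent field $X$ with compact support in $\Omega$. Take a cut-off $\chi_1(|b|)$ equal to $1$ near $0$, and define a vector field on each $\omega^\perp$ by
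\[
\tilde X_i(\omega,b):=\tfrac12\sum_l\partial_{b_l}\big(\chi_1(|b|)(X_ib_l-b_iX_l)\big).
\]
It has compact support in $b$, equals $X(\omega)$ near $b=0$, and ${\rm div}_b\tilde X=0$. Fix $x$. The derivative of $\omega\mapsto x^\perp$ in a tangent direction $z$ is $-(x^\perp\cdot z)\omega-(x\cdot\omega)z$. So the spherical divergence of $\omega\mapsto\tilde X(\omega,x^\perp)$ has the form
\[
F_1(\omega,x^\perp)-(x\cdot\omega)\,{\rm div}_b\tilde X=F_1(\omega,x^\perp),
\]
with $F_1$ smooth, compactly supported, and $F_1(\cdot,0)={\rm div}_SX$. Its integral over $S$ vanishes. Replacing $F$ by $F-F_1$, we keep \eqref{eq:back} and gain $F(\cdot,0)=0$.

Put $F_k(\omega,b):=\zeta(b)F(\omega,2^{-k}b)$. These functions have a common compact support, and all their derivatives are $O(2^{-|k|})$. Let $\sigma_k(y,\omega):=F_k(\omega,y^\perp)\chi_2(y\cdot\omega)$, where $\chi_2\in C_c^\infty(\R)$ has integral one. Then $e=\sum_kN_0\sigma_k^{[k]}$ by \eqref{eq:back}, and $\|N_0\sigma_k^{[k]}\|_\cX\le C2^{|k|/2}2^{-|k|}$ by Lemma \ref{le:pert}. So the partial sums converge to $e$ in $\cX$.

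\step{Step 2: a parametrix.} For $\xi\in S$ the set $\Omega\cap\xi^\perp$ is a non-empty open subset of a $2$-sphere, so it contains directions not parallel to any given $y$. By compactness there is $0\le w_0\in C^\infty_c(\cA(\Omega))$ with
\[
\int w_0(y,\omega)\delta(\omega\cdot\xi)\,d\omega>0\qquad\text{for all }y\in\bar{\mathbb A},\ \xi\neq0.
\]
Up to the factor $2\pi$, this is the principal symbol of $u\mapsto N_0(uw_0)$. So this operator of order $-1$ is elliptic near $\bar{\mathbb A}$. It has a properly supported parametrix $Q_0$ of order $1$, for which $Ke:=N_0((Q_0e)w_0)-e$ is smoothing on $H$ \cite[\S18.1]{Ho}. By \eqref{eq:tail}, $K:H\to\cX$ is compact.

Choose an orthogonal projection $\Pi$ of $H$ of finite rank with $\|K-K\Pi\|\le\eta/2$, and an orthonormal basis $(e_i)$ of its range. By Step 1 we can approximate each $-Ke_i$ as closely as we wish by some $N_0w_i$. It now suffices to let $Q_ie$ be $\la e,e_i\ra_H$ times a cut-off in $y$ that equals $1$ on ${\rm supp}\,w_i$.
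\end{proof}

\subsection{Solving at all scales}

\begin{proposition}\label{prop:source}
For $\theta$ small there is a source $\sigma\ge0$ such that $N_\varphi\sigma=1$ and, whenever $\sigma(y,\omega)>0$, the geodesic $\gamma_{y,\omega}$ avoids $0$ and has exit direction in $P_{2a}$.
\end{proposition}

\begin{proof}
\step{Step 1: data independent of $\theta$.} Let $\eta$ be a small absolute constant. For each $\tau\ge0$ take $R$ from Lemma \ref{le:inv} for the set $\Omega_\tau$ in \eqref{eq:Omega}. Take also
\[
\vartheta(y,\omega)=m(\omega)\,a_1(|y^\perp|)\,a_2(y\cdot\omega)\in C^\infty_c(\cA(\Omega_\tau)),
\]
non-negative, positive on the supports of the $w_i$, and with $\int m=\int a_2=1$ and $\sum_ka_1(2^kr)=1$ for $r>0$. The same pair $(R,\vartheta)$ is admissible for all nearby $\tau$. Combining such pairs by a smooth, locally finite partition of unity in $\tau$, we obtain families $R_\tau,\vartheta_\tau$ supported in $\cA(\Omega_\tau)$. Each $R_\tau$ satisfies the estimate of Lemma \ref{le:inv}, and
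\begin{equation}\label{eq:dom}
\sum_{k\in\Z}N_0\vartheta_\tau^{[k]}=1,\qquad|R_\tau e|\le C(\tau)\|e\|_{H^4}\,\vartheta_\tau.
\end{equation}
The inequality uses $H^3\subset L^\infty$. Here and below $C(\tau)$ is non-decreasing in $\tau$.

A bounded range of $\tau$ involves only finitely many of the pairs, and $\eps_k\le\theta(\tau_k)$. So, by taking $\theta$ small, we can make every $\eps_k$ as small as we wish in terms of the data at $\tau_k$.

\step{Step 2: exit directions.} Let $(2^ky,\omega)\in{\rm supp}\,\vartheta_{\tau_k}$. By continuous dependence at scale $2^{-k}$, the geodesic $\gamma_{y,\omega}$ has closest point $b$ with $|\log(2^k|b|)|\le C(\tau_k)$. Its direction there is within $C(\tau_k)\eps_k$ of $\omega$. If $|b|<1$, the time $t(|b|)$ of Lemma \ref{le:drift}, with $N=\infty$, is within $C(\tau_k)\eps_k$ of $\tau_k$. If $|b|\geq1$, the geodesic is straight and $\tau_k\le C(\tau_k)\eps_k$. Since $\Theta_{-\tau_k}(\omega)\in P_{a/2}$, in both cases the exit direction is in $P_{2a}$ for $\theta$ small.

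\step{Step 3: an approximate solution.} Let $\beta:\R\to(0,1]$ be a non-increasing function, to be chosen. By Lemma \ref{le:pert} and \eqref{eq:scal}, for $\theta$ small we have, for all $j,k\in\Z$ and $e\in H$,
\begin{align}
\|N_\varphi(R_{\tau_k}e)^{[k]}-e(2^k\cdot)\|_j&\le2\eta\,2^{-|j-k|/2}\|e\|_{H^4},\label{eq:a}\\
\|(N_\varphi-N_0)\vartheta_{\tau_k}^{[k]}\|_j&\le\beta(\tau_k)\,2^{-|j-k|/2}.\label{eq:b}
\end{align}
For $k\ge1$ put $r_k:=\sum_{i\ge k}N_0(\vartheta_{\tau_{k-1}}-\vartheta_{\tau_k})^{[i]}$. By \eqref{eq:tail}, the $i$-th term has $\|\cdot\|_j$ at most $C(\tau_k)\eps_k2^{j-i}$. By \eqref{eq:dom}, $r_k$ is also minus the sum over $i<k$, so $\|r_k\|_j=0$ when $j-k>C(\tau_k)$. Hence, for $\theta$ small,
\begin{equation}\label{eq:c}
\|r_k\|_j\le\beta(\tau_k)\,2^{-|j-k|/2}.
\end{equation}
The double series converges absolutely in each $\|\cdot\|_j$. Rearranging it gives
\[
\sum_{k\ge1}r_k=\sum_{i\in\Z}N_0(\vartheta_0-\vartheta_{\tau_i})^{[i]}=1-\sum_{i\in\Z}N_0\vartheta_{\tau_i}^{[i]}.
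\]
By \eqref{eq:b} and \eqref{eq:c}, the error $r:=1-\sum_kN_\varphi\vartheta_{\tau_k}^{[k]}$ thus satisfies
\[
\|r\|_j\le2\beta_j,\qquad\text{where }\beta_j:=\sum_{k\in\Z}\beta(\tau_k)2^{-|j-k|/4}.
\]

\step{Step 4: correction and positivity.} Consider the Banach space with norm $\sup_j\|e\|_j/\beta_j$. On it define
\[
\mathcal Le:=\sum_kN_\varphi(R_{\tau_k}e_k)^{[k]},\qquad e_k:=\zeta\cdot e(2^{-k}\cdot)\in H.
\]
We have $e=\sum_ke_k(2^k\cdot)$ and $\beta_k\le2^{|j-k|/4}\beta_j$. So \eqref{eq:a} gives $\|{\rm Id}-\mathcal L\|\le C\eta$ with an absolute constant $C$. We take $\eta:=1/(2C)$. Then there is $e$ with $\mathcal Le=r$ and $\|e\|_j\le4\beta_j$ for all $j$. Put
\[
\sigma_k:=\vartheta_{\tau_k}+R_{\tau_k}e_k,\qquad\sigma:=\sum_k\sigma_k^{[k]}.
\]
By \eqref{eq:dom}, ${\rm supp}\,\sigma_k\subset{\rm supp}\,\vartheta_{\tau_k}$ and $\sigma_k\ge(1-C(\tau_k)\beta_k)\vartheta_{\tau_k}$. By the last claim of Lemma \ref{le:seq},
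\[
\beta_k\le C\beta(\tau_k-1)+C\,2^{-1/(4\theta(\tau_k-2))}.
\]
The function $C(\tau)$ depends neither on $\beta$ nor on $\theta$. We can therefore choose first $\beta$ and then $\theta$ so that $C(\tau_k)\beta_k\le1$ for all $k$. Then every $\sigma_k$ is non-negative, and by monotone convergence $N_\varphi\sigma=(1-r)+\mathcal Le=1$.
\end{proof}

\section{Minimizers that are not Lipschitz}

Fix $\theta$ so small that Propositions \ref{prop:min} and \ref{prop:source} both hold. Let $\mu$ be the image of $\sigma(y,\omega)g(y)^{p-1}\,dy\,d\omega$ under the map $(y,\omega)\mapsto\gamma_{y,\omega}\cap\bar B$, discarding the geodesics that miss $B$. Since $|\gamma|^2$ is convex, each of these sets is an arc with endpoints on $\partial B$. It avoids $0$ and is $d_g$-minimizing by the two propositions. Testing $N_\varphi\sigma=1$ with $Fg^{p-1}$ in \eqref{eq:N} gives \eqref{eq:density}. Thus Lemma \ref{le:calib} applies.

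\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrating \eqref{eq:g} along segments, we get
\[
|x-y|\le d_g(x,y)\le C_\alpha|x-y|^\alpha\qquad\text{on }\bar B,\text{ for every }\alpha<1.
\]
Also, $d_g$ is locally comparable to the Euclidean distance away from $0$. This proves (i) and the claim on the topology.

For $y\in Y$ the function $d_Y(u,y)$ is $1$-Lipschitz for $d_g$. Hence $u\in W^{1,p}(B;Y)$ and $|du|\le g$. Let $v\in W^{1,p}(B;Y)$ have the same trace as $u$. The functions $v_j:=d_Y(v,u(z_j))$ belong to $u_j+W^{1,p}_0(B)$ and satisfy $|\nabla v_j|\le|dv|$. By Lemma \ref{le:calib},
\[
E_p(v)\ge\int_Bg^p\,dx\ge E_p(u),
\]
which is (ii). If $v$ is a minimizer, then equality holds and $|dv|=g$ a.e. A Lipschitz map has bounded upper gradient, so \eqref{eq:blow} gives (iii).
\end{proof}

For $d>4$, consider $(x,x')\mapsto u(x)$ on $B\times(0,1)^{d-4}$. Applying Lemma \ref{le:calib} on almost every slice $B\times\{x'\}$ shows that this map is a minimizer, and that every minimizer with its trace has upper gradient $g(x)$.

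\begin{proof}[Proof of Corollary \ref{cor:finite}]
Give $\R^N$ the norm $\|z\|:=(\sum_{j\le N}2^{-j}z_j^{2N})^{1/2N}$. It is isometric to the $\ell^{2N}$ norm and satisfies
\[
2^{-j/2N}|z_j|\le\|z\|\le\max_i|z_i|.
\]
The map $(u_1,\dots,u_N)$ has upper gradient at most $g$. It is $2$-Lipschitz on $\partial B$, because $g=1$ there. By the direct method there is a minimizer $v^N$ with the same trace, and $E_p(v^N)\le\int_Bg^p$.

Suppose that along a subsequence the Lipschitz constants on $B_{1/2}$ stay bounded. We have $|\nabla v^N_j|\le2^{j/2N}|dv^N|$. After a diagonal extraction, $|dv^N|\rightharpoonup G$ in $L^p$ and $v_j^N\rightharpoonup v_j$ in $W^{1,p}$ for every $j$. Then $v_j\in u_j+W_0^{1,p}(B)$, $|\nabla v_j|\le G$ and $\int G^p\le\int g^p$. Lemma \ref{le:calib} gives $G=g$. But $G$ is bounded on $B_{1/2}$, which contradicts \eqref{eq:blow}.
\end{proof}

\begin{thebibliography}{99}
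\bibitem{Ah} L. Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.
\bibitem{CJS} G. Carlier, C. Jimenez, F. Santambrogio, \emph{Optimal transportation with traffic congestion and Wardrop equilibria}, SIAM J. Control Optim. 47 (2008).
\bibitem{ES} J. Eells, J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).
\bibitem{FSU} B. Frigyik, P. Stefanov, G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008).
\bibitem{Fu} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957).
\bibitem{GKS} R. J. Gardner, A. Koldobsky, T. Schlumprecht, \emph{An analytic solution to the Busemann-Petty problem on sections of convex bodies}, Ann. of Math. 149 (1999).
\bibitem{GS} M. Gromov, R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).
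\bibitem{GW} C.-Y. Guo, S. Wenger, \emph{Area minimizing discs in locally non-compact metric spaces}, Comm. Anal. Geom. 28 (2020), arXiv:1701.06736.
\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{KS} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).
\bibitem{La} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013).
\bibitem{LW} A. Lytchak, S. Wenger, \emph{Regularity of harmonic discs in spaces with quadratic isoperimetric inequality}, Calc. Var. PDE 55 (2016).
\bibitem{MVW} D. Meier, N. Vikman, S. Wenger, \emph{Energy minimizing harmonic 2-spheres in metric spaces}, arXiv:2503.08553.
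\bibitem{MS} C. Mooney, O. Savin, \emph{Some singular minimizers in low dimensions in the calculus of variations}, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{NW} F. Natterer, F. W\"ubbeling, \emph{Mathematical methods in image reconstruction}, SIAM, 2001.
\bibitem{Oh} S. Ohta, \emph{Cheeger type Sobolev spaces for metric space targets}, Potential Anal. 20 (2004).
\bibitem{PU} L. Pestov, G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005).
\bibitem{Re} Yu. G. Reshetnyak, \emph{Sobolev-type classes of functions with values in a metric space}, Siberian Math. J. 38 (1997).
\bibitem{Sc} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{SY} V. \v Sver\'ak, X. Yan, \emph{A singular minimizer of a smooth strongly convex functional in three dimensions}, Calc. Var. PDE 10 (2000).
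\end{thebibliography}

\end{document}
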